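# Scaling Laws for the Transient Stability Margin of Power Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decentralized conditions can certify that a power network of any size is locally stable, but they do not say how large a disturbance it can withstand. We determine how the admissible disturbance per bus depends on the network size $n$. For lossless networks with sinusoidal power flows and given linear turbine-governor dynamics, the worst-case margin is $n^{-\alpha+o(1)}$. The exponent $\alpha\in[0,\frac12)$ is read off from the frequency response of a single bus. The lower bound follows from local conditions that give heterogeneous networks a size-independent region of attraction in an $\ell^p$ norm. We also find the exact coupling threshold below which the margin does not shrink at all. Below this threshold the result holds for heterogeneous, lossy, differential-algebraic networks of arbitrary topology.

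**Keywords:** Power network stability, Region of attraction, Decentralized conditions, Popov criterion, Lossy networks

## 1 Introduction

As generation becomes more distributed, stability has to be secured by rules that each bus can check by itself and that remain valid when the network grows. Passivity provides one such rule [2]. The secant and Popov-like conditions of Monshizadeh and Lestas [1] accommodate turbine-governor dynamics together with sinusoidal flows on lossless lines. For linearized models, frequency-dependent tests reduce the conservatism further [3], [4], and recent versions cover lossy lines and detailed converter models [5], [6].

These results establish local stability. A rule, however, is only as scalable as the region of attraction it provides. A disturbance of size $r$ at each of $n$ buses has energy of order $nr^2$, so an energy function certifies it only if $r\lesssim n^{-1/2}$. Explicit estimates such as [7], [8] depend on global properties of the graph. For lossy lines there is no general energy function [9], and the analysis in [10] requires sufficiently small inertia. To our knowledge, it has not been established whether the margin really shrinks with $n$, at what rate, or which local condition prevents this.

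In this paper we answer these questions for the nonlinear model.

- Theorem 1 gives, for each $p\in[2,\infty)$, a local frequency-domain condition that ensures a size-independent region of attraction in $\ell^p$.
- Theorem 2 shows that these conditions determine the exact scaling exponent of the margin. For lightly damped machines it approaches $\frac12$, although these machines are passive.
- Theorem 3 shows that the margin is independent of $n$ below an explicit coupling threshold, and that the threshold cannot be raised. Losses and constant power loads are allowed, and no parameter has to be shared among the buses.

For the classical swing equation, the threshold in Theorem 3 is the one shown by Gholami and Sun [11] to suffice for small-signal stability. With a stronger damping condition the swing equation preserves a partial order [12], but Theorem 3 needs no monotonicity. Size-independent bounds are also studied as string stability [13], [14], and amplification along asymmetric linear chains is well known [15].

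The proofs draw on several earlier ideas. The ellipses below are the $\ell^p$ spectra of random walks on regular trees [16]. The two-point reduction of numerical ranges and the associated sector come from the theory of symmetric Markov semigroups [17], [18]. Estimates along complex time rays were used in [19]. Theorem 3 is a nonlinear network counterpart of Thomée's maximum-norm stability theorem for difference schemes [20].

Section 2 introduces the model and Section 3 defines the margin. Section 4 contains the results, examples and main proofs, and Section 5 concludes. Three lemmas are proved in the Appendix.

**Notation.** The imaginary unit is $j$, the first unit vector is $e_1$, and $|\cdot|$ is the Euclidean norm. We write $a_+=\max(a,0)$. For $u\in\mathbb C$ and a given $p\ge2$, we put $u^\sharp=|u|^{p-2}\bar u$.

## 2 Power network model

The network is a connected graph with a nonempty set $\mathcal V_g$ of generator buses and a set $\mathcal V_\ell$ of load buses. Voltage magnitudes are constant. Up to a constant, which we absorb in the setpoint $p_i^*$, the active power drawn from bus $i$ is

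$$p_i(\theta)=\sum_{k\in\mathcal N_i}Y_{ik}\sin(\theta_i-\theta_k-\chi_{ik}).$$

Here $\mathcal N_i$ is the set of neighbors and $Y_{ik}=Y_{ki}>0$. The angle $\chi_{ik}=\chi_{ki}\ge0$ is the arctangent of the $R/X$ ratio of the line. The network is *lossless* if all $\chi_{ik}$ vanish.

The buses obey

$$\begin{aligned}
\dot\theta_i&=\omega_i,\qquad \dot\xi_i=A_i\xi_i-B_i\omega_i,\\
M_i\dot\omega_i&=-D_i\omega_i+C_i\xi_i+p_i^*-p_i(\theta), && i\in\mathcal V_g,\\
0&=p_i^*-p_i(\theta), && i\in\mathcal V_\ell,
\end{aligned}\tag{1}$$

where $M_i>0$ and $\xi_i$ is the state of the generation dynamics. Define

$$\mathcal A_i=\begin{bmatrix}-D_i/M_i&C_i/M_i\\-B_i&A_i\end{bmatrix},\qquad G_i(s)=\frac1{M_is+D_i+C_i(sI-A_i)^{-1}B_i}.$$

**Assumption 1 (Stable buses).** The matrices $A_i$ and $\mathcal A_i$ are Hurwitz.

Since $G_i(s)=\det(sI-A_i)/(M_i\det(sI-\mathcal A_i))$, the function $G_i$ has no poles or zeros in the closed right half plane, and $G_i(0)>0$.

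## 3 Synchronous solution and stability margin

Fix an angle $\gamma<\pi/2$. Each generator bus has a coupling rating $\sigma_i>0$, as in [1].

**Assumption 2 (Secure synchronous solution).** System (1) has a solution $\theta_i=\bar\theta_i+\omega^*t$, $\xi_i=\bar\xi_i$ with $|\bar\theta_i-\bar\theta_k|+\chi_{ik}\le\gamma$ on every line. The coefficients $a_{ik}=Y_{ik}\cos(\bar\theta_i-\bar\theta_k-\chi_{ik})$ satisfy

$$\sum_{k\in\mathcal N_i}a_{ik}\le\tfrac12\sigma_i,\qquad i\in\mathcal V_g.$$

Both assumptions hold throughout. At a load bus we set $\sigma_i=2\sum_ka_{ik}$. Introduce

$$\delta_i=\theta_i-\bar\theta_i-\omega^*t,\qquad y_i=(\omega_i-\omega^*,\ \xi_i-\bar\xi_i),\qquad q_i=\frac2{\sigma_i}\big(p_i(\bar\theta)-p_i(\theta)\big),$$

and put $x_i=(\delta_i,y_i)$, with $y_i$ absent at load buses. With $\mathcal B_i=\sigma_ie_1/(2M_i)$, system (1) becomes

$$\dot\delta_i=e_1^{\sf T}y_i,\quad \dot y_i=\mathcal A_iy_i+\mathcal B_iq_i\quad(i\in\mathcal V_g),\qquad q_i=0\quad(i\in\mathcal V_\ell).\tag{2}$$

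A solution *resynchronizes* if $y\to0$ and $\delta_i-\delta_k\to0$ on every line.

Let $P$ be the irreducible stochastic matrix with $P_{ik}=2a_{ik}/\sigma_i$ for neighbors and with its other off-diagonal entries zero. Since $a_{ik}\ge Y_{ik}\cos\gamma$, Taylor's formula gives

$$\Big|q_i-\sum_kP_{ik}(\delta_k-\delta_i)\Big|\le\frac{E_i}{2\cos\gamma},\qquad E_i:=\sum_kP_{ik}(\delta_k-\delta_i)^2.\tag{3}$$

We call the pair $(\mathcal A_i,\mathcal B_i)$ the *design* of bus $i$. It does not change when $M_i,D_i,C_i,\sigma_i$ are multiplied by a common factor, so a design comes in every capacity. All designs are taken from a compact set $\mathcal D$ of bounded order. The letters $c,C$ denote positive constants that depend only on $\mathcal D$, $\gamma$ and, where present, $p$. They never depend on the network.

To each design we associate

$$F(s)=\frac\sigma2G(s),\qquad z(s)=1+\frac s{F(s)},\qquad\tau=\frac1{F(0)},\qquad\ell^{\sf T}=-e_1^{\sf T}\mathcal A^{-1}.$$

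Then $F(s)=e_1^{\sf T}(sI-\mathcal A)^{-1}\mathcal B$, and (2) implies

$$\tau_i\frac d{dt}\big(\delta_i+\ell_i^{\sf T}y_i\big)=q_i.\tag{4}$$

For a network of generator buses, put $\mu_i=\sigma_i/\min_k\sigma_k$ and define its *size* as $\sum_i\mu_i$. For equal ratings this is the number of buses. We use the norms

$$\|x\|_p=\Big(\sum_i\mu_i|x_i|^p\Big)^{1/p},\qquad\|x\|_\infty=\max_i|x_i|.$$

In a network of size at most $n$,

$$\|x\|_\infty\le\|x\|_p\le n^{1/p}\|x\|_\infty.\tag{5}$$

**Definition 1.** For $\varepsilon>0$, the *margin* $r_n(\varepsilon)$ is the supremum of all $r$ with the following property. In every lossless network of generator buses of size at most $n$, every solution with $\|x(0)\|_\infty\le r$ resynchronizes and satisfies $|\delta_i-\delta_k|\le\varepsilon$ on all lines for all $t\ge0$.

## 4 Main results

### 4.1 Regions of attraction in $\ell^p$

For $p\in[2,\infty)$ and $\beta\ge1$, define

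$$\mathcal E(\beta,p)=\Big\{\frac{\beta^{1-1/p}w+\beta^{1/p}\bar w}{\beta+1}:|w|\le1\Big\},\qquad\Omega_p=\bigcup_{\beta\ge1}\mathcal E(\beta,p).$$

With $\beta=e^{2X}$ and $\kappa=1-2/p$, the set $\mathcal E(\beta,p)$ is a filled ellipse with semi-axes

$$\frac{\cosh\kappa X}{\cosh X}\quad\text{and}\quad\frac{\sinh\kappa X}{\cosh X}.\tag{6}$$

**Lemma 1.**

1. *The set $\Omega_p$ is compact and convex, and it increases continuously with $p$. We have $\Omega_2=[-1,1]$, and the union of all $\Omega_p$ is the open unit disc together with $\pm1$.*
2. *Every $w\in\Omega_p\setminus\{1\}$ satisfies $|\arg(1-w)|\le\arcsin\kappa$.*
3. *For all $u,v\in\mathbb C$, we have $u^\sharp v+v^\sharp u\in(|u|^p+|v|^p)\,\Omega_p$.*

**Theorem 1.** *Let $p\in[2,\infty)$. Suppose that, for each $\nu>0$, the convex hull of the points $z(j\nu)$ of the designs in $\mathcal D$ is disjoint from $\Omega_p$. Then there are $r,C>0$ such that, in every lossless network of generator buses, each solution with $\|x(0)\|_p\le r$ resynchronizes and satisfies*

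$$\|x(t)\|_p\le C\|x(0)\|_p,\qquad\|y(t)\|_p\le\frac Ct\|x(0)\|_p\qquad(t>0).$$

**Remark 1.** The condition is decentralized. At each frequency one prescribes a half plane disjoint from $\Omega_p$, and each bus checks that $z_i(j\nu)$ lies in it. For $p=2$, the upper half plane gives strict passivity of $G_i$. Other frequency-dependent choices give tests of the type in [3], [4], here with a conclusion for the nonlinear flows.

For the proof, write (2) as $\dot x=\mathbf Ax+N(x)$, where $\mathbf A$ is the linearization. We use the following bound.

**Lemma 2.** *Under the hypothesis of Theorem 1, there are $C,\varphi_0>0$ such that $\|e^{t\mathbf A}\|_p\le C$ for all complex $t$ with $|\arg t|\le\varphi_0$.*

The nonlinear term cannot be absorbed by this bound alone, because $e^{t\mathbf A}$ does not decay uniformly. We therefore extend the solution to complex time. Away from the boundary of a sector, Cauchy's estimates make the inertial terms small, and the remaining first-order system contracts a weighted $\ell^p$ norm.

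*Proof of Theorem 1.* The vector field is entire. For complex $\delta$ with $\|\delta\|_\infty\le1$, losslessness gives

$$q_i=\sum_kP_{ik}g_{ik}(\delta_k-\delta_i),\qquad g_{ik}=g_{ki},\qquad|g_{ik}-1|\le C|\delta_i-\delta_k|.$$

The numbers $c_{ik}=\mu_iP_{ik}$ are symmetric, so $\|P\|_p\le1$. It follows that $\|N(x)\|_p\le C\|x\|_p^2$ for $\|x\|_p\le1$.

Choose $\varphi>0$ with $2\varphi\le\varphi_0$ and $3\varphi+\arcsin\kappa\le\pi/2$. Choose $r_0\le 1$ so small that $\|x\|_p\le r_0$ implies $|\arg g_{ik}|\le\varphi$ and $|g_{ik}|\ge\frac12$. By symmetry,

$$\sum_i\mu_i\delta_i^\sharp q_i=-\frac12\sum_{i,k}c_{ik}g_{ik}(\delta_i^\sharp-\delta_k^\sharp)(\delta_i-\delta_k).\tag{7}$$

By Lemma 1(3), the product of the last two factors equals $(|\delta_i|^p+|\delta_k|^p)(1-w)$ for some $w\in\Omega_p$. Lemma 1(2) then gives

$$\operatorname{Re}\Big(e^{j\psi}\sum_i\mu_i\delta_i^\sharp q_i\Big)\le0\qquad\text{for }|\psi|\le2\varphi.\tag{8}$$

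Next, $y_i=\mathcal A_i^{-1}(\dot y_i-\mathcal B_iq_i)$, so by (4) the vector $y_i$ is a fixed linear function of $\dot x_i$. Thus

$$\|y\|_p\le C\|\dot x\|_p,\qquad\|\dot y\|_p\le C\|\ddot x\|_p.\tag{9}$$

Let $\Phi=(\sum_i\mu_i\tau_i|\delta_i|^p)^{1/p}$, which is equivalent to $\|\delta\|_p$. By (4), $\tau_i\dot\delta_i=q_i-\tau_i\ell_i^{\sf T}\dot y_i$. Consider a complex time path with arclength $u$ and direction $e^{j\psi}$, where $|\psi|\le2\varphi$. Along it, (8), (9) and Hölder's inequality give

$$\frac{d\Phi}{du}\le C\|\ddot x\|_p.\tag{10}$$

Now suppose that $x$ is analytic on the closed triangle

$$\Delta_T=\{t\in\mathbb C:|\arg t|\le\varphi,\ \operatorname{Re}t\le T\}$$

and that $R:=\max_{\Delta_T}\|x\|_p\le r_0$. Take $t\in\Delta_T$, say with $\operatorname{Im}t\ge0$. Join $0$ to $t$ by a segment of the real axis followed by a segment of direction $e^{2j\varphi}$, and let $\Lambda$ be the total length.

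On the first segment, the distance to the slanted sides of $\Delta_T$ is $u\sin\varphi$. On the second it is at least $(\Lambda-u)\sin\varphi$. The distance to the vertical side is at least $(\Lambda-u)\cos2\varphi$ on both. Cauchy's estimates therefore give

$$\|\dot x\|_p\le\frac{CR}{\min(u,\Lambda-u)},\qquad\|\ddot x\|_p\le\frac{CR}{\min(u,\Lambda-u)^2}.\tag{11}$$

Let $T_0\ge1$ be a parameter, and suppose first that $\Lambda>2T_0$. Let $t_a$ and $t_b$ be the points of the path with $u=T_0$ and $u=\Lambda-T_0$. On the two end pieces, variation of constants and Lemma 2 give

$$\|x(t_a)\|_p\le C\|x(0)\|_p+CT_0R^2,\qquad\|x(t)\|_p\le C\|x(t_b)\|_p+CT_0R^2.$$

On the middle piece, (9)–(11) give

$$\|x(t_b)\|_p\le C\|x(t_a)\|_p+CR/T_0.$$

If $\Lambda\le2T_0$, we apply variation of constants to the whole path. In both cases, maximizing over $t$ yields

$$R\le C\|x(0)\|_p+CR/T_0+CT_0R^2,$$

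with $C$ independent of $T$ and $T_0$. Fix $T_0\ge4C$ and reduce $r_0$ so that $CT_0r_0\le\frac14$. Then $R\le2C\|x(0)\|_p$.

A solution that is analytic on the compact convex set $\Delta_T$ extends to a larger triangle, and $R$ depends continuously on $T$. Hence, if $\|x(0)\|_p$ is a sufficiently small multiple of $r_0$, the bound $R\le2C\|x(0)\|_p<r_0$ holds for every $T$.

Cauchy's estimate on the real axis now gives $\|\dot x(t)\|_p\le C\|x(0)\|_p/t$. The bound on $y$ follows from (9), and $q\to0$ by (4). For real solutions $g_{ik}\ge\frac12$, so (7) shows that $\delta_i-\delta_k\to0$ on every line. ∎

### 4.2 The scaling exponent

In this subsection $\mathcal D$ consists of one design, which satisfies

$$z(j\nu)\notin[-1,1]\qquad\text{for all }\nu>0.\tag{12}$$

This is a minimal requirement. If $z(j\nu)=1-2a\in[-1,1)$, then two equal buses with $P_{12}=a$ have the eigenvalue $j\nu$. Condition (12) follows from strict passivity. It also follows from the Popov-like condition of [1] with strict inequality on the imaginary axis, since

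$$\operatorname{Re}\Big(\frac1\sigma+\frac{1+j\rho\nu}{j\nu}G(j\nu)\Big)>0\iff|z(j\nu)+j\rho\nu|^2>1+\rho^2\nu^2.\tag{13}$$

Consider the set of $p\ge2$ for which the curve $\{z(j\nu):\nu>0\}$ avoids $\Omega_p$. The curve leaves the point $1$ vertically and tends to infinity. By Lemma 1, only a compact range of frequencies can therefore meet $\Omega_p$, locally uniformly in $p$. The set is thus an interval $[2,\bar p)$ with $2<\bar p\le\infty$. Define

$$\alpha=1/\bar p\in[0,\tfrac12).$$

**Theorem 2.** *Under (12), there is $\varepsilon_0>0$ such that for every $\varepsilon\in(0,\varepsilon_0]$,*

$$r_n(\varepsilon)=n^{-\alpha+o(1)}\qquad\text{as }n\to\infty.$$

*The upper bound is attained on radial networks with zero steady-state flows.*

**Remark 2.** The extremal network is a chain of areas of capacities $1,\beta,\dots,\beta^L$. Unequal capacities are not essential. Split area $l$ into $\lfloor\beta^l\rfloor$ equal buses and join consecutive areas by complete bipartite graphs. Solutions that are constant on each area are unchanged, and all capacities now lie in $[1,2)$. If $\beta$ is an integer, a $\beta$-ary tree of identical buses serves as well.

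**Remark 3.** If $\gamma\ge\pi/2-\varepsilon_0/4$, the same exponent governs violations of the security constraint. In the extremal solution some bus angle deviates by more than $\varepsilon_0/2$. Attach a unit bus to it through a very weak line with steady-state angle $\pm(\pi/2-\varepsilon_0/4)$, and weaken the other lines slightly to respect the rating. By continuous dependence, the angle of the new line exceeds $\pi/2$ in modulus for one choice of sign.

**Example 1.** For the classical swing equation, $G(s)=1/(Ms+D)$, and $z(j\nu)$ lies on the parabola

$$(\operatorname{Im}z)^2=2d\,(1-\operatorname{Re}z),\qquad d=\frac{D^2}{\sigma M}.$$

It avoids an ellipse with semi-axes $A,B$ as in (6) exactly when $d>B^2/(1+\sqrt{1-A^2})$. Maximizing the right side over $X$, with $\kappa=1-2\alpha$, gives the following rounded values.

| $D^2/(\sigma M)$ | $\ge1$ | 0.25 | 0.070 | 0.0099 | $\to0$ |
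|---|---|---|---|---|---|
| $\alpha$ | 0 | 0.1 | 0.25 | 0.4 | $\to\frac12$ |

All these machines are strictly passive, yet their margins scale very differently. The exponent $\frac12$ obtained from energy functions is never exact, but it becomes sharp in the limit of light damping.

*Proof of Theorem 2.* For each $p<\bar p$, Theorem 1 and (5) give $r_n(\varepsilon)\ge c\min(\varepsilon,1)n^{-1/p}$. This is the lower bound. If $\alpha=0$, the upper bound follows from $r_n(\varepsilon)\le\varepsilon$ for $n\ge2$. Assume from now on that $\alpha>0$.

*Step 1: the network.* Since the interval $[2,\bar p)$ is open on the right, there are $\nu_0>0$ and $\beta$ with $z(j\nu_0)\in\mathcal E(\beta,\bar p)$. By (12), $\beta>1$. Constants may now depend on this fixed $\beta$, but not on $L$.

Take a chain of buses $l=0,\dots,L$ with $\mu_l=\beta^l$ and zero setpoints. Choose the lines so that

$$P_{l,l+1}=\frac\beta{\beta+1},\qquad P_{l+1,l}=\frac1{\beta+1}.$$

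Assumption 2 holds with $\bar\theta=0$, and the size is of order $\beta^L$. The initial state is $y_L(0)=r\mathcal B$, with all other components zero.

Let $\eta_l=\delta_{l+1}-\delta_l$ for $0\le l<L$. Let $H$ be the $L\times L$ matrix with $\beta/(\beta+1)$ on the superdiagonal, $1/(\beta+1)$ on the subdiagonal, and zeros elsewhere. Then $q_{l+1}-q_l=((H-I)\sin\eta)_l$. Denote by $K(t)$ the inverse Laplace transform of $(z(s)I-H)^{-1}$. Taking differences in (2) gives

$$\eta(t)=r\,v(t)+\int_0^tK(t-u)(H-I)\big(\sin\eta(u)-\eta(u)\big)\,du,\qquad v_l:=K_{l,L-1}.\tag{14}$$

*Step 2: an upper bound for $K$.* Fix $a\in(\alpha,\frac12]$. For $w\in\Omega_{1/a}\setminus\{1\}$, the equation $s+(1-w)F(s)=0$ has no root on the imaginary axis. For real $w$ slightly below $1$, all its roots have negative real part. By connectedness, this holds for all such $w$.

The ellipse $\mathcal E(\beta,1/a)$ does not contain $1$, so $z(s)$ avoids it on the closed right half plane. Since $z$ grows quadratically, there is $c_a>0$ with

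$$\operatorname{dist}\big(z(s),\mathcal E(\beta,1/a)\big)\ge c_a(1+|s|^2)\qquad\text{for }\operatorname{Re}s\ge-c_a.$$

Conjugating $H$ by $\operatorname{diag}(\beta^{al})$ gives $(\beta^{1-a}S+\beta^aS^{\sf T})/(\beta+1)$, where $S$ is the shift matrix. Its Euclidean numerical range lies in $\mathcal E(\beta,1/a)$. The norm of a resolvent is at most the reciprocal of the distance to the numerical range. Inverting the Laplace transform on $\operatorname{Re}s=-c_a$ therefore yields

$$|K_{lm}(t)|\le C_ae^{-c_at}\beta^{a(m-l)}.\tag{15}$$

*Step 3: a lower bound for $K$.* Let $\zeta_1,\zeta_2$ be the roots of

$$\beta\zeta^2-(\beta+1)z(s)\zeta+1=0.$$

The map $\zeta\mapsto(\beta\zeta+\zeta^{-1})/(\beta+1)$ sends the annulus $\beta^{-1/2}\le|\zeta|\le\beta^{-\alpha}$ onto $\mathcal E(\beta,\bar p)$, and $\zeta_1\zeta_2=1/\beta$. Hence both roots have modulus at most $\beta^{-\alpha}$ at $s=j\nu_0$. For each $a<\alpha$, we can thus choose $s$ with $\operatorname{Re}s>0$ at which both have modulus at most $\beta^{-a}$.

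The recursion for tridiagonal determinants gives

$$\det(zI-H)=\Big(\frac\beta{\beta+1}\Big)^L\sum_{k=0}^L\zeta_1^k\zeta_2^{L-k}.$$

The $(0,L-1)$ entry of $(zI-H)^{-1}$ equals $(\beta/(\beta+1))^{L-1}/\det(zI-H)$, so its modulus is at least $\beta^{aL}/(L+1)$. This entry is the Laplace transform of $v_0$, and its modulus is at most $\max_t|v_0(t)|/\operatorname{Re}s$. Since $a<\alpha$ was arbitrary,

$$\max_t|v_0(t)|\ge\beta^{\alpha L-o(L)}.\tag{16}$$

*Step 4: the nonlinear solution.* Fix $a_1<\alpha<a_2\le\frac12$ with $a_2<2a_1$. Let $(t_*,l_*)$ maximize $\beta^{a_1l}|v_l(t)|$, and put $V_*=|v_{l_*}(t_*)|$. For each $a\in(\alpha,\frac12]$, (15) and (16) give

$$\beta^{\alpha L-o(L)}\le\beta^{a_1l_*}V_*\le C_a\beta^{a_1l_*+a(L-l_*)}.$$

Letting $a$ decrease to $\alpha$ shows that $l_*=o(L)$, and then that $V_*\ge\beta^{\alpha L-o(L)}$.

Take $r=2\varepsilon/V_*$, and suppose for a contradiction that $|\eta_l(t)|\le\varepsilon$ for all $l$ and $t$. Define

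$$W(t)=\max_{u\le t}\max_l\ \beta^{a_1(l-l_*)_+}|\eta_l(u)|.$$

Since $|\sin\eta-\eta|\le\eta^2/2$, estimate (15) bounds the $l$th component of the integral in (14) by

$$CW^2\sum_m\beta^{a_2(m-l)-2a_1(m-l_*)_+}\le C_1W^2\beta^{-a_2(l-l_*)}.\tag{17}$$

Here $C_1\ge1$ is independent of $L$, because $0<a_2<2a_1$.

For $l\ge l_*$, the choice of $(t_*,l_*)$ gives $\beta^{a_1(l-l_*)}r|v_l|\le2\varepsilon$. For $l<l_*$, we have $|\eta_l|\le\varepsilon$ by supposition. Hence $W\le2\varepsilon+C_1W^2$. The function $W$ is continuous and $W(0)=0$, so $W\le3\varepsilon$ whenever $\varepsilon\le\varepsilon_0:=1/(10C_1)$. But then (14) and (17) give

$$|\eta_{l_*}(t_*)|\ge2\varepsilon-9C_1\varepsilon^2>\varepsilon,$$

a contradiction.

The margin at the size of this chain is therefore at most $\beta^{-\alpha L+o(L)}$. The sizes of consecutive chains have bounded ratio and $r_n$ is nonincreasing, so the upper bound holds for all $n$. ∎

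### 4.3 Size-independent margins with losses and loads

Define the critical rating $\sigma^*$ of a bus by

$$\frac1{\sigma^*}=\sup_{\nu>0}\frac{-\operatorname{Im}G(j\nu)}\nu.$$

The supremum is positive and finite, and the ratio $\sigma/\sigma^*$ depends only on the design. By (13) with $\rho=0$, the inequality $\sigma\le\sigma^*$ is equivalent to $|z(j\nu)|\ge1$ for all $\nu>0$. Under (12), Lemma 1 shows that this is equivalent to $\alpha=0$.

**Theorem 3.** *Suppose that $\sigma<\sigma^*$ for every design in $\mathcal D$. Then there are $r,C>0$ with the following property. In every network (1), with or without losses and load buses, each initial state that satisfies the algebraic equations and $\|x(0)\|_\infty\le r$ gives a global solution that resynchronizes and satisfies*

$$\|x(t)\|_\infty\le C\|x(0)\|_\infty\qquad(t\ge0).$$

*Conversely, suppose that $\sigma>\sigma^*$ for some design. Then either a lossless two-bus network of this design has a nonzero imaginary eigenvalue, or $\alpha>0$ and the margin of this design decays polynomially.*

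**Remark 4.** Among the Popov-like conditions of [1], the one with $\rho=0$ thus has a special role. In strict form it gives a size-independent margin, and no choice $\rho>0$ can do so for ratings above $\sigma^*$. It is also entirely local, whereas a positive $\rho$ must be common to all buses.

**Remark 5.** The first part of Theorem 3 extends to smooth nonlinear generation dynamics, with $G_i$ taken at the synchronous solution. These add a term $O(|y_i|^2)$ to $\dot y_i$, which we assume uniform over the buses. It produces terms $O(\|x\|_\infty|y_i|^2)$ in (18) and (19) below, and these are absorbed for small $\|x\|_\infty$.

**Example 2.** Consider a second-order turbine-governor with droop gain $k\ge0$, so that

$$G(s)^{-1}=Ms+D+\frac k{(1+T_1s)(1+T_2s)}.$$

At $s=j\nu$ with $\nu>0$, the last term has real part at least $-k/8$ and nonpositive imaginary part. Under the secant condition $k<8D$ of [1], Assumption 1 holds and $\sigma^*\ge(D-k/8)^2/M$. The two local inequalities

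$$k_i<8D_i,\qquad\sigma_iM_i<(D_i-k_i/8)^2$$

therefore give a size-independent margin on lossy networks, for any compact family of such designs. For $k=0$ we have exactly $\sigma^*=D^2/M$.

The proof of Theorem 3 replaces a sum of storage functions by a maximum of weighted time averages. The weights are given by the next lemma.

**Lemma 3.** *There are smooth positive functions $\phi_v(t)$, defined for large $v$, with*

$$\phi_v(t)\le\frac{C\sqrt v}{v+t^2}$$

*and with the following property. Let $\tau,\varrho$ range over a compact subset of $(0,\infty)$, and let $C_0,\epsilon>0$. Then there is $v_0$ such that, for all $v\ge v_0$, the function $w(t)=\phi_{v+\varrho}(t+\tau)$ satisfies $|\dot w|\le\epsilon w$ and*

$$w-\tau\dot w+\frac{\tau^2-\varrho}2\ddot w-C_0\frac{\ddot w^2}w\ \ge\ \phi_v(t)\qquad(t\in\mathbb R).$$

*Proof of Theorem 3.* The converse follows from the discussion of (12) and from Theorem 2. We prove the first part.

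*Step 1: a local dissipation inequality.* Fix a generator bus and omit its index. Since $\ell^{\sf T}(sI-\mathcal A)^{-1}\mathcal B=(F(0)-F(s))/s$, the hypothesis gives

$$2\operatorname{Re}\ell^{\sf T}(j\nu I-\mathcal A)^{-1}\mathcal B\le\sigma/\sigma^*<1\qquad\text{for all }\nu\in[0,\infty].$$

By the strict Kalman–Yakubovich–Popov lemma [21], which needs no controllability, this inequality implies that there are $Q=Q^{\sf T}$ and $c\in(0,1)$ with

$$2y^{\sf T}Q(\mathcal Ay+\mathcal Bq)+2q\,\ell^{\sf T}y\le(1-c)q^2-c|y|^2\qquad\text{for all }y,q.$$

Taking $q=0$ shows that $Q>0$. The same $Q$ works for nearby designs with a smaller $c$, so all constants are uniform on $\mathcal D$.

The function $V=\tau(\delta+\ell^{\sf T}y)^2+y^{\sf T}Qy$ is positive definite, and by (4) it satisfies

$$\dot V\le2\delta q+(1-c)q^2-c|y|^2.$$

Put $q_i^\circ=\sum_kP_{ik}(\delta_k-\delta_i)$. Then $(q_i^\circ)^2\le E_i$ and $2\delta_iq_i^\circ+E_i=\sum_kP_{ik}\delta_k^2-\delta_i^2$. By (3), replacing $q_i$ by $q_i^\circ$ costs only $O(\|x\|_\infty E_i)$. Hence there is $r_0$ such that $\|x\|_\infty\le r_0$ implies

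$$\dot V_i\le\sum_kP_{ik}\delta_k^2-\delta_i^2-\frac c2\big(E_i+|y_i|^2\big).\tag{18}$$

At a load bus $q_i=0$, and the same calculation gives (18) with $V_i=0$ and $y_i=0$.

We also require $2r_0<\pi/2-\gamma$. The Jacobian of the load equations with respect to the load angles is then, up to sign, a proper principal submatrix of the Laplacian of a strongly connected graph with positive weights. It is therefore nonsingular, and the solution continues as long as $\|x\|_\infty\le r_0$.

*Step 2: weighted averages.* At a generator bus, put

$$\lambda=-\tau F'(0),\qquad h^{\sf T}=(\ell-\lambda e_1)^{\sf T}\mathcal A^{-1},\qquad\varrho=\tau^2-2\tau\lambda.$$

The hypothesis, in the limit $\nu\to0$, gives $\varrho=\tau^2(1+2F'(0))>0$. Moreover $h^{\sf T}\mathcal B=F'(0)+\lambda F(0)=0$, so $\ell^{\sf T}y=\lambda\dot\delta+h^{\sf T}\dot y$. It follows that

$$V=\tau\delta^2+\dot U+O(|y|^2),\qquad U:=\tau\lambda\delta^2+2\tau\delta\,h^{\sf T}y.\tag{19}$$

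Suppose that $\|x\|_\infty\le r_0$ on $[0,T]$, and let $w>0$ satisfy $|\dot w|\le\epsilon w$. Two integrations by parts give

$$\int_0^Tw\dot V=\big[wV-\dot wU\big]_0^T+\int_0^T\big(-\tau\dot w\delta^2+\ddot wU+O(\epsilon w|y|^2)\big).$$

By Young's inequality, for a constant $C_0$,

$$\ddot wU\ge\Big(\tau\lambda\ddot w-C_0\frac{\ddot w^2}w\Big)\delta^2-\frac c4w|y|^2.$$

Fix $\epsilon$ so small that $|\dot wU|\le wV/2$ and that the term $O(\epsilon w|y|^2)$ is at most $cw|y|^2/4$ in modulus. Let $v_0$ be given by Lemma 3, and define

$$J_i(m,v)=\int_0^T\phi_v(t-m)\,\delta_i(t)^2\,dt,\qquad J=\max_iJ_i.$$

Multiply (18) by $w(t)=\phi_{v+\varrho_i}(t-m+\tau_i)$ and integrate. Since $\tau\lambda=(\tau^2-\varrho)/2$, Lemma 3 gives, for $i\in\mathcal V_g$, $m\in\mathbb R$ and $v\ge v_0$,

$$J_i(m,v)+\tfrac12w(T)V_i(T)\le J(m-\tau_i,v+\varrho_i)+2w(0)V_i(0).\tag{20}$$

At a load bus, (18) gives $\delta_i^2\le\sum_kP_{ik}\delta_k^2$, and hence $J_i\le\sum_kP_{ik}J_k$. If a load bus attains the maximum of $\delta_i^2$ or of $J_i$, then so do all its neighbors. By connectedness, both maxima are attained at generator buses.

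*Step 3: iteration.* Start from any $m$ and any $v\in[v_0,v_0+\max\varrho]$. Apply (20) repeatedly, each time at a generator bus that attains the maximum. This produces a sequence $(m_k,v_k)$ with $m_k-m_{k+1}\ge c$ and $ck\le v_k\le Ck$ for $k\ge1$. Since $J(m_k,v_k)\le CTr_0^2v_k^{-1/2}\to0$, we obtain

$$J(m,v)\le C\|x(0)\|_\infty^2\sum_{k\ge1}\frac{\sqrt k}{k+m_k^2}.$$

Let $k_*\ge1$ minimize $|m_k|$, so that $|m_k|\ge c|k-k_*|/2$. The terms with $k_*/2\le k\le2k_*$ sum to at most

$$C\sum_{l\in\mathbb Z}\frac{\sqrt{k_*}}{k_*+l^2}\le C.$$

Every other term is at most $Ck^{-3/2}$. Thus $J(m,v)\le C\|x(0)\|_\infty^2$, uniformly in $m$ and $T$.

Now take $m=T+\tau_i$ and $v=v_0$ in (20). Then $w(T)=\phi_{v_0+\varrho_i}(0)\ge c$, so $V_i(T)\le C\|x(0)\|_\infty^2$ at every generator bus. The load angles are bounded by the generator angles, and therefore

$$\|x(T)\|_\infty\le C\|x(0)\|_\infty.$$

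If $\|x(0)\|_\infty$ is a sufficiently small multiple of $r_0$, the solution never reaches $\|x\|_\infty=r_0$, and this bound holds for all $T$.

Finally, let $\pi$ be a positive vector with $\pi^{\sf T}P=\pi^{\sf T}$. Summing (18) with the weights $\pi_i$ shows that every $E_i$ and $|y_i|^2$ is integrable in time. The solution stays in a compact set on which the algebraic equations are regular, so these functions have bounded derivatives. They therefore tend to zero, and the solution resynchronizes. ∎

## 5 Conclusions

For a given bus design, the worst-case transient stability margin of lossless networks follows a power law, and the exponent is determined by the frequency response of one bus. Passivity does not prevent this margin from shrinking. Up to the boundary case $\sigma=\sigma^*$, the margin is independent of size exactly when $\sigma<\sigma^*$, and in that range the guarantee also covers losses, constant power loads and heterogeneous designs.

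The constants in our estimates have not been optimized, and the extremal networks have exponential growth, so particular topologies may behave better. Open problems include the exact exponent for mixtures of designs, the exponent for lossy networks above the threshold, and the effect of voltage dynamics.

## Appendix

*Proof of Lemma 1.* The semi-axes (6) increase with $\kappa$. They are jointly continuous on $\kappa\in[0,1)$, $X\in[0,\infty]$, and vanish at $X=\infty$. For $X>0$ they are less than $1$, and they tend to $1$ and $\tanh X$ as $\kappa\to1$. This proves all of part 1 except convexity.

The case $\kappa=0$ of convexity and of part 2 is trivial, so let $0<\kappa<1$. The squared support function of the ellipse in the direction $e^{j\varphi}$ is

$$\frac{\cosh^2\kappa X-\sin^2\varphi}{\cosh^2X}.$$

Its derivative in $X$ has the sign of $\sin^2\varphi-\Xi(X)$, where

$$\Xi(X)=\cosh^2\kappa X-\kappa\sinh\kappa X\cosh\kappa X\coth X.$$

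We have $\Xi(0^+)=1-\kappa^2$, and by concavity of $\tanh$,

$$\Xi'(X)=\frac{\kappa\cosh2\kappa X\cosh2X}{2\sinh^2X}\big(\tanh2\kappa X-\kappa\tanh2X\big)>0.$$

The maximizing $X$ is therefore unique, and it is zero exactly when $\sin^2\varphi\le1-\kappa^2$. So each supporting line of the convex hull meets $\Omega_p$ in exactly one point, and the boundary of the hull lies in $\Omega_p$. Since $\Omega_p$ is star-shaped about the origin, it is convex.

For $|\varphi|\le\pi/2-\arcsin\kappa$, the maximizer is $X=0$. Hence $\operatorname{Re}(e^{-j\varphi}(1-w))\ge0$ on $\Omega_p$, which proves part 2.

For part 3, suppose $|u|\ge|v|>0$, and put $\beta=|u/v|^p$ and $w=\bar uv/|uv|$. Then

$$\frac{u^\sharp v+v^\sharp u}{|u|^p+|v|^p}=\frac{\beta^{1-1/p}w+\beta^{1/p}\bar w}{\beta+1}\in\Omega_p.$$

The case $uv=0$ is immediate. ∎

*Proof of Lemma 2.* Let $Z(s)=\operatorname{diag}(z_i(s))$. By Lemma 1 and the symmetry of $\mu_iP_{ik}$, for every complex vector $\delta$,

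$$\sum_i\mu_i\delta_i^\sharp\big((Z-P)\delta\big)_i=(\hat z-w)\|\delta\|_p^p,$$

where $w\in\Omega_p$ and $\hat z$ is a convex combination of the $z_i(s)$. Hölder's inequality gives $\|(Z-P)\delta\|_p\ge|\hat z-w|\,\|\delta\|_p$.

For small $s$ we have $\hat z=1+\hat\tau s+O(|s|^2)$ with $\hat\tau\ge c$. By Lemma 1(2), there is $s_0>0$ such that $|\hat z-w|\ge c|s|$ on the half disc $\operatorname{Re}s\ge0$, $|s|\le s_0$. On bounded parts of the imaginary axis outside this half disc, the hypothesis and compactness give $|\hat z-w|\ge c$.

The equation $(sI-\mathbf A)x=(f_1,f_2)$ is equivalent to

$$\begin{aligned}
\big((Z-P)\delta\big)_i&=F_i(s)^{-1}\big(f_{1i}+e_1^{\sf T}(sI-\mathcal A_i)^{-1}f_{2i}\big),\\
y_i&=(sI-\mathcal A_i)^{-1}\big(\mathcal B_i((P-I)\delta)_i+f_{2i}\big).
\end{aligned}$$

Together with $\|\mathbf A\|_p\le C$, which handles large $|s|$, this gives

$$\|s(sI-\mathbf A)^{-1}\|_p\le C\tag{21}$$

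on the imaginary axis and on the half disc, for $s\ne0$.

The same estimates hold when $P$ is replaced by $(1-\lambda)I+\lambda P$ with $\lambda\in[0,1]$. At $\lambda=0$, the eigenvalues of $\mathbf A$ are zero or have negative real part. No eigenvalue can enter the region $\operatorname{Re}s\ge0$, $|s|\ge s_0$ as $\lambda$ increases, so none lies there at $\lambda=1$. By the maximum principle, (21) holds on the whole open right half plane.

A resolvent bound of the form (21) on this half plane implies that $e^{t\mathbf A}$ is bounded on a sector $|\arg t|\le\varphi_0$, with angle and bound depending only on $C$ [22, Sec. II.4]. ∎

*Proof of Lemma 3.* Let $u=t/\sqrt v$, $f=1/(1+u^2)$ and $B=4e^{16}$. For $v\ge B^4$, define

$$\phi_v(t)=(1-Bv^{-1/4})\,v^{-1/2}e^{-u^2/2}+v^{-3/4}f.$$

Then $\phi_v\ge v^{-3/4}f$, and for each fixed pair $a,b\ge0$,

$$|\partial_t^a\partial_v^b\phi_v|\le Cv^{-(1+a)/2-b}f.$$

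These estimates give the upper bound on $\phi_v$. They also give $|\dot w|\le Cv^{-1/4}w$ and $\ddot w^2/w\le Cv^{-9/4}f$, since $f$ changes only by a bounded factor under bounded shifts of $t$ and $v$.

Direct differentiation yields

$$\big(\partial_v-\tfrac12\partial_t^2\big)\phi_v=v^{-7/4}\Big[\frac B4e^{-u^2/2}+f\Big(\frac14-4f+4f^2\Big)\Big]\ge\frac18v^{-7/4}f.$$

Indeed, if $f\le\frac1{32}$, the second term in the bracket is at least $f/8$. Otherwise $u^2<31$, the first term exceeds $1$, and the second is at least $-3f/4$.

Now expand $\phi_v(t)$ about the point $(t+\tau,v+\varrho)$, to second order in $t$ and first order in $v$. The remainder is $O(v^{-2}f)$, so

$$\phi_v(t)\le w-\tau\dot w+\frac{\tau^2-\varrho}2\ddot w-cv^{-7/4}f+Cv^{-2}f.$$

For large $v$, the term $cv^{-7/4}f$ dominates both $Cv^{-2}f$ and $C_0\ddot w^2/w$. ∎

## References

[1] N. Monshizadeh and I. Lestas, "Secant and Popov-like conditions in power network stability," arXiv preprint, 2018.

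[2] A. Kasis, E. Devane, C. Spanias and I. Lestas, "Primary frequency regulation with load-side participation, Part I: Stability and optimality," *IEEE Trans. Power Syst.*, 2017.

[3] I. Lestas and G. Vinnicombe, "Scalable decentralized robust stability certificates for networks of interconnected heterogeneous dynamical systems," *IEEE Trans. Autom. Control*, 2006.

[4] R. Pates and E. Mallada, "Robust scale-free synthesis for frequency control in power systems," *IEEE Trans. Control Netw. Syst.*, 2019.

[5] L. Hallinan and I. Lestas, "Decentralised plug-and-play stability conditions for AC grids, Part I," arXiv:2609.07315, 2026.

[6] L. Huang et al., "Decentralized stability certificates for interoperability in power-electronics-dominated power systems," arXiv:2610.26527, 2026.

[7] Y.-P. Choi and Z. Li, "On the region of attraction of phase-locked states for swing equations on connected graphs with inhomogeneous dampings," arXiv:1610.08437, 2016.

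[8] L. Zhu and D. J. Hill, "Synchronization of power systems and Kuramoto oscillators: A regional stability framework," arXiv:1804.01644, 2018.

[9] H.-D. Chiang, "Study of the existence of energy functions for power systems with losses," *IEEE Trans. Circuits Syst.*, 1989.

[10] F. Dörfler and F. Bullo, "Synchronization and transient stability in power networks and nonuniform Kuramoto oscillators," *SIAM J. Control Optim.*, 2012.

[11] A. Gholami and X. A. Sun, "A fast certificate for power system small-signal stability," arXiv:2008.02263, 2020.

[12] C. Baesens and R. S. MacKay, "A novel preserved partial order for cooperative networks of units with overdamped second order dynamics, and application to tilted Frenkel–Kontorova chains," *Nonlinearity*, 2004.

[13] D. Swaroop and J. K. Hedrick, "String stability of interconnected systems," *IEEE Trans. Autom. Control*, 1996.

[14] J. Monteil, G. Russo and R. Shorten, "On $\mathcal L_\infty$ string stability of nonlinear bidirectional asymmetric heterogeneous platoon systems," *Automatica*, 2019.

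[15] I. Herman, D. Martinec, Z. Hurák and M. Šebek, "Nonzero bound on Fiedler eigenvalue causes exponential growth of H-infinity norm of vehicular platoon," *IEEE Trans. Autom. Control*, 2015.

[16] A. Figà-Talamanca and M. A. Picardello, *Harmonic Analysis on Free Groups*, Marcel Dekker, 1983.

[17] V. A. Liskevich and M. A. Perelmuter, "Analyticity of submarkovian semigroups," *Proc. Amer. Math. Soc.*, 1995.

[18] M. Haase, P. C. Kunstmann and H. Vogt, "On the numerical range of generators of symmetric $L_\infty$-contractive semigroups," *Arch. Math.*, 2016.

[19] C. Foias and R. Temam, "Some analytic and geometric properties of the solutions of the evolution Navier–Stokes equations," *J. Math. Pures Appl.*, 1979.

[20] V. Thomée, "Stability of difference schemes in the maximum-norm," *J. Differential Equations*, 1965.

[21] A. Rantzer, "On the Kalman–Yakubovich–Popov lemma," *Systems Control Lett.*, 1996.

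[22] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
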